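\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Analyticity of solutions for quasilinear wave equations\\ from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kuksin and Nadirashvili: for as long as it exists, a Sobolev solution of $\Box u+f(t,x,u,\nabla u,\dot u)=0$ on a torus inherits the analyticity of the equation and of the data, either in all variables or in some of the space variables. We observe that a bounded truncation of the multiplier $e^{r|D|}-1$ obeys product, quotient and chain inequalities like those for a first derivative. Analyticity in space then follows from the energy inequality and Gronwall's lemma, applied directly to the given solution.
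\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\Box u+f(t,x,u,\nabla u,\dot u)=0,\qquad 0\le t\le T,\quad x\in\T^d=\R^d/\Gamma,
\end{equation}
\begin{equation}\label{data}
u(0)=u_0,\qquad \dot u(0)=u_1,
\end{equation}
where $\Box=\partial_t^2-\Delta$ and $\Gamma$ is a lattice.\footnote{We call \eqref{eq} quasilinear, following \cite{KN}. It is also commonly called semilinear.} For analytic $f,u_0,u_1$ the Cauchy--Kowalewski theorem \cite{Kow} provides an analytic solution for a short time. The Ovsiannikov--Nirenberg theorem (see \cite{Nish}) does the same for analyticity in $x$ when $f$ is merely continuous in $t$. Alinhac and M\'etivier \cite{AM} proved, for general hyperbolic systems, that analyticity survives as long as the solution stays sufficiently smooth. For equation \eqref{eq}, Kuksin and Nadirashvili \cite{KN} found a much shorter argument, which also covers analyticity in a part of the variables. Their main result is the following.

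Let $m>d/2$ be real. Suppose that $f$ is continuous in $t$, of class $H^m$ in $x$ and real-analytic in the remaining arguments (Section~\ref{s11} gives the precise meaning). Let $u$ be a real solution of \eqref{eq}, \eqref{data} in the space
$$
X_m=C([0,T];H^{m+1}(\T^d))\cap C^1([0,T];H^m(\T^d)).
$$

\begin{theorem}[{\cite[Theorem 0.1]{KN}}]\label{main}
\

i) Let $1\le k\le d$. Real-analyticity of $f,u_0,u_1$ in $x'=(x_1,\dots,x_k)$ implies that of $u(t,\cdot)$, for every $t\in[0,T]$.

ii) Real-analyticity of $f,u_0,u_1$ in all their arguments implies that $u$ is real-analytic on $[0,T]\times\T^d$.
\end{theorem}

The proof in \cite{KN} shows that the operator of the Cauchy problem is an analytic diffeomorphism between domains in suitable Banach spaces, and then includes \eqref{eq} in families of shifted equations. It needs the solvability of the linearised problem, the analyticity of composition operators and the implicit function theorem in Banach spaces.

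Later proofs of space-analyticity use energy estimates with a shrinking radius of analyticity. They give good lower bounds for this radius, but restrict the nonlinearity. Guo and Titi \cite{GT} take $f$ entire in $(u,\nabla u,\dot u)$ and work with Galerkin approximations, majorant series and a differential equation for the radius. Cappiello, D'Ancona and Nicola \cite{CDN} treat smooth solutions of symmetric systems in $\R^d$ with polynomial nonlinearities, by induction on the order of derivatives.

We prove Theorem~\ref{main} in the way one proves the persistence of a \emph{single} extra derivative by difference quotients. The role of the difference quotient is played by the Fourier multiplier
$$
A=e^{r\min(|D_{x'}|,\,N)}-1 .
$$
It is bounded and commutes with $\Box$, so it may be applied to the given solution. Because $1$ is subtracted, it makes the data of size $O(r)$. While $Au$ is small, a chain rule bounds $Af$ \emph{linearly} in terms of $r$ and $Au$. So Gronwall's lemma keeps $Au$ of size $O(r)$ up to time $T$, uniformly in $N$, and this is assertion i). No equation is solved or approximated along the way, and no extra smoothness of $u$ has to be established first. Assertion ii) follows from i) by a standard use of the short-time Cauchy--Kowalewski theorem, on which \cite{KN} relies as well.

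Several ingredients are borrowed. Exponential Fourier weights in energy estimates go back to Foias and Temam \cite{FT}. Bounded approximations of such weights are familiar from proofs of exponential decay; Hundertmark and Shao \cite{HS} use them in Fourier space, with a continuity argument. Selberg and Tesfahun \cite{ST} fix a small radius in terms of $T$ and iterate a local existence theorem. Our estimate for $1/v$ is a form of the Combes--Thomas argument \cite{CT}, and is akin to the quotient rules in smooth Banach algebras \cite{GK}. What seems to be new is the chain rule for $A$ (Lemma~\ref{chain}) and the proof based on it.

Section~\ref{s1} contains the proof of Theorem~\ref{main}, and Section~\ref{s2} two variants. Two textbook facts on Fourier series are recalled, with proofs, in the appendix. The separate local theorem of \cite{KN}, for solutions in a characteristic cone, is not considered here.

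\section{The wave equation on $\T^d$}\label{s1}

\subsection{Norms and assumptions}\label{s11}

Write a complex function on $\T^d$ as $v=\sum\hat v(\xi)e^{i\xi\cdot x}$, where $\xi$ runs over the dual lattice $\Gamma^*$. With $\xi'=(\xi_1,\dots,\xi_k)$ and $\jx^2=1+|\xi|^2$, put
$$
\|v\|_{s,r}^2=c\sum_\xi\jx^{2s}e^{2r|\xi'|}|\hat v(\xi)|^2,\qquad
\|v\|_s=\|v\|_{s,0},\qquad \|v\|=\|v\|_m .
$$
As $m>d/2$, the space $H^m$ is an algebra of continuous functions. We fix $c>0$ so that $\|vw\|\le\|v\|\,\|w\|$.

Let $n=d+2$ and $z=(z_1,\dots,z_n)=(u,\nabla u,\dot u)$. Each $z_j$ is a continuous curve in $H^m$, so $z(t,x)$ stays in some cube $[-R,R]^n$. From the standing assumptions of \cite{KN} we use only the following. The function $f(t,x,\zeta)$ is continuous, it extends holomorphically in $\zeta$ to a neighbourhood $Q\subset\C^n$ of this cube, and the functions $f(t,\cdot,\zeta)$, $t\in[0,T]$, $\zeta\in Q$, are bounded in $H^m$.

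The hypothesis of i) is that, for some $\rho>0$ and some such $Q$,
\begin{equation}\label{hyp}
B:=\|u_0\|_{m+1,\rho}+\|u_1\|_{m,\rho}
+\sup_{t\in[0,T],\ \zeta\in Q}\|f(t,\cdot,\zeta)\|_{m,\rho}<\infty .
\end{equation}
In other words, the $x'$-shifts of these functions depend analytically on the shift in the Sobolev norms, which is how the hypothesis is used in \cite{KN}. One may also assume only that they have uniformly bounded holomorphic extensions to a strip $|\im x'|<\sigma$. Then \eqref{hyp} holds with a slightly smaller $m>d/2$ by Lemma~\ref{PW}, and we work with that $m$.

Finally we recall the energy inequality. Denote $|w|_s^2=\|w\|_s^2+\|\nabla w\|_s^2+\|\dot w\|_s^2$. If $w\in X_m$ and the Fourier coefficients of $h=\Box w+w$ are continuous in $t$, then
\begin{equation}\label{energy}
|w(t)|_s\le|w(t_0)|_s+\Big|\int_{t_0}^t\|h(\tau)\|_s\,d\tau\Big|,\qquad 0\le s\le m .
\end{equation}
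Indeed, each vector $(\jx\hat w(\xi),\partial_t\hat w(\xi))$ evolves by a rotation with the forcing $(0,\hat h(\xi))$, so \eqref{energy} follows from Duhamel's formula and Minkowski's inequality.

\subsection{Product, quotient and chain rules}\label{s12}

For $0<r\le\rho$ and $N\ge1$ let $A$ be the Fourier multiplier with the symbol
$$
a(\xi)=e^{rp(\xi)}-1,\qquad p(\xi)=\min(|\xi'|,N),
$$
and set $[v]=\|Av\|$. This seminorm is finite and continuous on $H^m$, and it vanishes on constants. By convexity $a(\xi)\le(r/\rho)\,e^{\rho|\xi'|}$, so
\begin{equation}\label{small}
\|Av\|_s\le(r/\rho)\,\|v\|_{s,\rho}.
\end{equation}
All constants below are independent of $r$, $N$ and $t$.

\begin{lemma}\label{rules}
For $v,w\in H^m$,
\begin{equation}\label{prod}
[vw]\le\|v\|\,[w]+[v]\,\big(\|w\|+[w]\big).
\end{equation}
If moreover $1/v\in H^m$, $\|1/v\|\le M$ and $[v]\le1/(2M)$, then
\begin{equation}\label{quot}
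[1/v]\le2M^2[v].
\end{equation}
\end{lemma}

\begin{proof}
Since $|p(\xi+\eta)-p(\eta)|\le p(\xi)$ and $|e^y-1|\le e^{|y|}-1$, we have
$$
|a(\xi+\eta)-a(\eta)|\le a(\xi)\big(1+a(\eta)\big).
$$
Hence the Fourier coefficients of
$$
A(vw)-vAw=\sum_{\xi,\eta}\big(a(\xi+\eta)-a(\eta)\big)\hat v(\xi)\hat w(\eta)\,e^{i(\xi+\eta)\cdot x}
$$
are dominated by those of $VW$, where $\hat V=a|\hat v|$ and $\hat W=(1+a)|\hat w|$. Therefore
\begin{equation}\label{comm}
\|A(vw)-vAw\|\le\|V\|\,\|W\|\le[v]\,\big(\|w\|+[w]\big),
\end{equation}
which gives \eqref{prod}. For $w=1/v$ we have $A(vw)=0$, and \eqref{comm} yields
$$
[w]\le\|w\|\,\|vAw\|\le M[v]\big(M+[w]\big)\le M^2[v]+\tfrac12[w].
$$
As $[w]$ is finite, \eqref{quot} follows.
\end{proof}

Denote
$$
F(t,x)=f(t,x,z(t,x)),\qquad E(t)=|Au(t)|_m=\Big(\sum_{j=1}^n[z_j(t)]^2\Big)^{1/2}.
$$

\begin{lemma}\label{chain}
Assume \eqref{hyp}. There are $\delta,C>0$ such that
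$$
[F(t)]\le C\big(r+E(t)\big)\qquad\text{whenever}\quad E(t)\le\delta .
$$
\end{lemma}

\begin{proof}
Take a closed rectangle $\Pi\subset\C$ with $[-R,R]$ in its interior and with $\Pi^n\subset Q$, and let $\gamma=\partial\Pi$. Cauchy's formula, applied at each point $x$, reads
\begin{equation}\label{cauchy}
F(t)=\frac1{(2\pi i)^n}\int_{\gamma^n}g_0\,g_1\cdots g_n\,d\zeta,
\qquad g_0=f(t,\cdot,\zeta),\quad g_j=\frac1{\zeta_j-z_j(t)} .
\end{equation}
The functions $\zeta_j-z_j(t)$ with $\zeta_j\in\gamma$, $t\in[0,T]$ have no zeros and form a compact subset of $H^m$. So their reciprocals are bounded in $H^m$ (Lemma~\ref{wiener}). Fix $M\ge B$ which bounds all the norms $\|g_j\|$, and put $\delta=1/(2M)$.

Let $E(t)\le\delta$. Since $[\zeta_j-z_j(t)]=[z_j(t)]\le E(t)$, inequalities \eqref{small} and \eqref{quot} give
$$
[g_0]\le Br/\rho,\qquad [g_j]\le2M^2E(t)\quad(1\le j\le n).
$$
In particular $\|g_j\|+[g_j]\le2M$ for $0\le j\le n$. By \eqref{prod} the norm $\|\cdot\|+[\,\cdot\,]$ is submultiplicative, and $n$ applications of \eqref{prod} show that
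$$
[g_0\cdots g_n]\le(2M)^n\big([g_0]+\dots+[g_n]\big)\le(2M)^n\big(Br/\rho+2nM^2E(t)\big).
$$
It remains to integrate this bound over $\gamma^n$.
\end{proof}

\subsection{Analyticity of solutions}\label{s13}

{\it Space-analyticity.} The next statement contains assertion i) of Theorem~\ref{main}.

\begin{theorem}\label{space}
Under \eqref{hyp} there is $r>0$ such that
$$
\sup_{0\le t\le T}\big(\|u(t)\|_{m+1,r}+\|\dot u(t)\|_{m,r}\big)<\infty .
$$
In particular, $u(t)$ and $\dot u(t)$ extend holomorphically in $x'$ to the strip $|\im x'|<r$.
\end{theorem}

\begin{proof}
Since $A$ is bounded, $Au\in X_m$ and the function $E$ is continuous. We have $\Box Au=-AF$, so by \eqref{energy} and \eqref{small}
$$
E(t)\le Br/\rho+\int_0^t\big(E(\tau)+[F(\tau)]\big)\,d\tau .
$$
On any interval $[0,t_1]$ where $E\le\delta$, Lemma~\ref{chain} turns this into
$$
r+E(t)\le C_1r+C_1\int_0^t\big(r+E(\tau)\big)\,d\tau,\qquad C_1=1+C+B/\rho,
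$$
and Gronwall's lemma gives $E(t)\le C_1re^{C_1T}$ there. Fix $r\in(0,\rho]$ with $C_1re^{C_1T}<\delta$. Then $E(0)<\delta$, and there can be no first time at which $E$ equals $\delta$. Thus $[z_j(t)]\le E(t)<\delta$ for all $t\in[0,T]$.

The number $r$ does not depend on $N$. Letting $N\to\infty$, we get by monotone convergence
$$
\|z_j(t)\|_{m,r}\le\|z_j(t)\|+\delta,\qquad 1\le j\le n,\quad 0\le t\le T.
$$
This is the required bound. The holomorphic extension is given by the Fourier series (Lemma~\ref{PW}).
\end{proof}

{\it Analyticity in space and time.} We now prove assertion ii). Let $u_0,u_1$ be real-analytic on $\T^d$, and let $f$ be real-analytic near $[0,T]\times\T^d\times\R^n$. By compactness they have bounded holomorphic extensions to complex neighbourhoods of $\T^d$ and of $[0,T]\times\T^d\times[-R,R]^n$, respectively. So Theorem~\ref{space} applies with $k=d$, and $u(t_0)$, $\dot u(t_0)$ are real-analytic for each $t_0\in[0,T]$.

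The Cauchy--Kowalewski theorem states that the equation $\ddot v=\Delta v-f(t,x,v,\nabla v,\dot v)$, with analytic $f$ and analytic data at $t=t_0$, has a unique germ of analytic solution at each point $(t_0,x_0)$. Take the data $u(t_0),\dot u(t_0)$. As the torus is compact, the germs patch into an analytic solution $v$ on $[t_0-\e,t_0+\e]\times\T^d$ for some $\e>0$.

Put $w=u-v$ for $t\in[0,T]$, $|t-t_0|\le\e$. Then $|w(t_0)|_0=0$, and $\|\Box w\|_0\le C_2|w|_0$ because $f$ is Lipschitz on compact sets. By \eqref{energy} with $s=0$ and Gronwall's lemma, $w=0$. So near each slice $t=t_0$ the solution $u$ coincides with an analytic function of $(t,x)$. Theorem~\ref{main} is proved. \qed

\section{Related results}\label{s2}

\subsection{Nonlinearities without derivatives}

For $f=f(t,x,u)$ the paper \cite{KN} admits all $m>d/2-1$, and so does the proof above. (We assume here that the extension of $f$ to $Q$ is continuous.) Formula \eqref{cauchy} now has only two factors, $g_0$ and $g_1=(\zeta-u)^{-1}$. Estimate $g_1$ by \eqref{quot} in the algebra $H^{m+1}$. In the proof of \eqref{comm} use the Sobolev product inequality $\|VW\|_m\le C\|V\|_{m+1}\|W\|_m$, valid since $m+1>d/2$ and $|m|\le m+1$. For small $E$ this gives
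$$
[g_1g_0]\le C\|g_1\|_{m+1}[g_0]+C\|Ag_1\|_{m+1}\big(\|g_0\|+[g_0]\big)\le C'(r+E).
$$
So Lemma~\ref{chain} and the bound of Theorem~\ref{space} hold. If $k=d$, this bound and interpolation put $u$ in every space $X_s$, and assertion ii) follows too.

\subsection{NLS equations}

Let $u\in C([0,T];H^m)$, $m>d/2$, solve
$$
\dot u-i\Delta u+f(t,x,\re u,\im u)=0,\qquad u(0)=u_0,
$$
where $\|u_0\|_{m,\rho}<\infty$ and the complex function $f$ is as in \eqref{hyp}, with $n=2$ and $z=(\re u,\im u)$. The symbol $a$ is real and even, so $E^2=[z_1]^2+[z_2]^2=[u]^2$. Duhamel's formula gives $E(t)\le E(0)+\int_0^t[F(\tau)]\,d\tau$, and Lemma~\ref{chain} did not use the equation. Hence the proof of Theorem~\ref{space} shows that $\sup_t\|u(t)\|_{m,r}<\infty$ for some $r>0$.

\section{Appendix: two facts on Fourier series}

The first fact is Wiener's lemma for $H^m$, with Gelfand's proof.

\begin{lemma}\label{wiener}
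Let $m>d/2$. If $v\in H^m$ has no zeros, then $1/v\in H^m$. The map $v\mapsto1/v$ is continuous in $H^m$ on the set of such $v$.
\end{lemma}

\begin{proof}
In a commutative unital Banach algebra inversion is continuous, and an element is invertible if no character vanishes on it \cite[Chapters 10, 11]{Rud}. Let $\chi$ be a character of $H^m$. The homomorphism $\xi\mapsto\chi(e^{i\xi\cdot x})$ from $\Gamma^*$ to $\C\setminus\{0\}$ grows at most polynomially. So it has modulus one and equals $e^{i\xi\cdot x_0}$ for some $x_0\in\T^d$. Trigonometric polynomials are dense in $H^m$, whence $\chi(v)=v(x_0)\ne0$.
\end{proof}

The second is of Paley--Wiener type. It serves only to translate the word ``analytic'' into norms. Write $x=(x',x'')$, where $x''$ always stays real.

\begin{lemma}\label{PW}
Let $v\in H^s$, $s>d/2$, and $\sigma>0$. If $\|v\|_{s,\sigma}<\infty$, then $v$ extends to a bounded continuous function on the strip $|\im x'|<\sigma$, holomorphic in $x'$. Conversely, if $v$ has such an extension, bounded by $b$, and $\rho=\sigma/(2\sqrt k)$, then
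$$
\|v\|_{(1-\lambda)s,\,\lambda\rho}\le C\,\|v\|_s^{1-\lambda}\,b^\lambda,\qquad 0<\lambda<1,
$$
with $C$ independent of $v$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality $\sum e^{\sigma|\xi'|}|\hat v(\xi)|\le C\|v\|_{s,\sigma}$, so the Fourier series converges uniformly in the strip.

Conversely, the Fourier coefficients of $v(x'+\theta,x'')$ equal $e^{i\xi'\cdot\theta}\hat v(\xi)$ for real $\theta$, and by analytic continuation for $|\im\theta|<\sigma$. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Summing Parseval's identities for the $2k$ shifts $\theta=\pm\frac i2\sigma e_j$, we get $\|v\|_{0,\rho}\le Cb$. Finally, $\|v\|_{(1-\lambda)s,\lambda\rho}\le\|v\|_s^{1-\lambda}\|v\|_{0,\rho}^\lambda$ by H\"older's inequality.
\end{proof}

\end{document}
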